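\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\re}{\operatorname{Re}}

\title{Hypercyclic polynomials on the real plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Linear operators and homogeneous polynomials on $\R^N$ have no dense orbits, and neither do polynomials in one variable. We show that a polynomial map of the real plane can have a dense orbit. The example is explicit and has integer coefficients: up to an affine map, it is the product of a linear functional and a power of $x+iy$. It is mixing, chaotic and frequently hypercyclic. We deduce that $\R^N$ supports a polynomial with these properties if and only if $N\ge 2$.
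\end{abstract}

\subjclass[2020]{47A16, 47H60, 37B05, 37E30}
\maketitle

\section{Introduction}

A continuous self-map $F$ of a topological vector space is called \emph{hypercyclic} when some orbit $\{F^n(x):n\ge0\}$ is dense. For linear operators this can only happen in infinite dimension, as Rolewicz observed \cite{Rol69}; see \cite{GroPer11} for the linear theory. Without linearity the plane is already large enough. Besicovitch \cite{Bes37} and Oxtoby \cite{Oxt37} found homeomorphisms of $\R^2$ with a dense orbit, and it follows from a theorem of Misiurewicz \cite{Mis81} that $z\mapsto e^z$ has one too.

Polynomial maps lie between these two situations. Their hypercyclicity was first studied by Bernardes \cite{Ber98}, who showed that it never occurs for a homogeneous polynomial of degree at least two on a Banach space. Cardeccia and Muro \cite{CarMur18} proved that, on the space of entire functions, the product $f\mapsto f(0)f(\cdot+1)$ of a functional and an operator is mixing, chaotic and frequently hypercyclic. If homogeneity is not required, hypercyclic polynomials of every positive degree exist on every separable infinite dimensional Fr\'echet space. This is due to Mart\'{\i}nez-Gim\'enez and Peris \cite{MarPer09} for complex scalars, and to Bernardes and Peris \cite{BerPer13} for real scalars.

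Among real separable Fr\'echet spaces, these theorems leave undecided exactly the spaces $\R^N$. The line is easily ruled out, so the basic question is the following.
\begin{quote}
\emph{Does some polynomial map of $\R^2$ have a dense orbit?}
\end{quote}
The finite dimensional results that we have found in the literature concern weaker properties, namely numerical hypercyclicity \cite{KimPerSon12} and supercyclicity \cite{CarMurOrb}. The difficulty is at infinity. A nonlinear polynomial normally sends a whole open set there at a doubly exponential rate. Zeros of the top degree part are known to slow down some orbits \cite{DinDujSib05}, but a dense orbit has to come back from every open set, however remote.

In this note we answer the question affirmatively. Writing $z=x+iy$, we prove that
$$P(z)=1+(i-1)(x+y)\,z^q$$
is mixing, chaotic and frequently hypercyclic on $\R^2$ for every large multiple $q$ of $4$. We then obtain polynomials with the same properties on $\R^N$ for every $N\ge2$. Together with \cite{BerPer13}, this shows that the line is the only nonzero real separable Fr\'echet space without a hypercyclic polynomial. All our results are about real scalars, and $P$ is not holomorphic.

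The leading idea comes from \cite{CarMur18}. When a map is multiplied by a linear functional, its iterates are multiplied by a long product of values of the functional, and adjusting just one of these values brings the product to any required size. Cardeccia and Muro get this freedom from Runge's Theorem. In the plane it has to come from the dynamics: we show, by an area argument, that every open set is eventually carried across the kernel of the functional.

We use some other known devices. The kernel is made to land on a repelling fixed point, as the critical point of a Misiurewicz polynomial does. Area expansion was used for related non-polynomial maps of the plane in \cite{BamKiwRiv}. Pieces of orbits are joined by covering relations, in the spirit of \cite{ZglGid04}.

\section{A hypercyclic polynomial on $\R^2$}

We start with the definitions. A \emph{polynomial on} $\R^N$ is a map $F:\R^N\to\R^N$ with polynomial coordinates. It is \emph{mixing} if, for all nonempty open sets $U$ and $V$, the set $F^n(U)$ meets $V$ for all large $n$. It is \emph{chaotic} if it is hypercyclic and its periodic points are dense. It is \emph{frequently hypercyclic} \cite{BayGri06} if there is a point $x$ such that $\{n:F^n(x)\in V\}$ has positive lower density for every nonempty open set $V$.

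We identify $\R^2$ with $\C$ and write $D(z,r)$ for open discs. Put
$$\ell(x+iy)=x+y,\qquad Z=\ker\ell=(1-i)\R.$$

\begin{theorem}\label{main}
For every sufficiently large multiple $q$ of $4$, the polynomial on $\R^2$ given by
$$P(z)=1+(i-1)\,\ell(z)\,z^q$$
is mixing, chaotic and frequently hypercyclic.
\end{theorem}

From now on $q$ is a large multiple of $4$. Note that $z^q$ is real on $Z$, and that
$$P(Z)=\{1\},\qquad P(1)=P(i)=i.$$
On each of the two open half-planes bounded by $Z$, write $z=e^{\rho+i\phi}$. In these coordinates the map $z\mapsto\ell(z)z^q$ is
$$(\rho,\phi)\mapsto\big((q+1)\rho+\log|\cos\phi+\sin\phi|,\ q\phi+\text{constant}\big).$$
Since $dx\,dy=|z|^2d\rho\,d\phi$, we get
\begin{equation}\label{jac}
\det DP(z)=q(q+1)\frac{|P(z)-1|^2}{|z|^2}\qquad(z\notin Z).
\end{equation}
In particular $P$ is a local diffeomorphism outside $Z$.

We first describe the fixed point $i$ and show that the preimages of $Z$ are dense. We then use the factor $\ell$ to construct orbits with prescribed visits, from which the three assertions follow.

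\subsection*{The fixed point}
The derivative of $P$ at $i$ is
$$A=\begin{pmatrix}q-1&-q-1\\ q+1&q+1\end{pmatrix}.$$
Put $\mu=\sqrt{\det A}=\sqrt{2q(q+1)}$, so that $q\le\mu\le2q$. The Euclidean norm defined by
$$\|\xi\|^2=\frac{\det(\xi,A\xi)}{q+1}=\xi_1^2+\xi_2^2+\frac{2\xi_1\xi_2}{q+1}$$
satisfies $\frac12|\xi|\le\|\xi\|\le2|\xi|$ and $\|A\xi\|=\mu\|\xi\|$. For this norm $A/\mu$ is a rotation, whose angle $\theta$ satisfies $\cos\theta=q/\mu$. The number $2\cos2\theta=-2/(q+1)$ is not an algebraic integer, so $\theta/\pi$ is irrational.

The eigenvalues $\mu e^{\pm i\theta}$ have the same modulus $\mu>1$, so there are no resonances. By Poincar\'e's linearization theorem \cite[Chapter 5]{Arn88}, there is a real analytic germ $\Psi$ at $0$ with
\begin{equation}\label{poinc}
\Psi(0)=i,\qquad D\Psi(0)=I,\qquad P\circ\Psi=\Psi\circ A.
\end{equation}
The formula $\Psi=P^n\circ\Psi\circ A^{-n}$ extends it to a real analytic map $\R^2\to\R^2$ satisfying \eqref{poinc}. We denote by $\Psi_0^{-1}$ the local inverse of $\Psi$ that sends $i$ to $0$.

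\begin{lemma}\label{onto}
The map $\Psi$ is onto. Moreover, every $z\ne1$ can be written as $z=\Psi(\xi)$ with
$$|\Psi(A^{-j}\xi)|\le\max\{2,\sqrt{1+|z|}\}\qquad\text{for all }j\ge1.$$
\end{lemma}

\begin{proof}
For $z\ne1$ write $(z-1)/(i-1)=re^{i\psi}$ with $r>0$ and $-\pi<\psi\le\pi$, and set
$$g(z)=\left(\frac{r}{\cos(\psi/q)-\sin(\psi/q)}\right)^{1/(q+1)}i\,e^{i\psi/q}.$$
Then $P(g(z))=z$ and, as $q$ is large,
$$\tfrac12|z-1|\le|g(z)|^{q+1}\le|z-1|,\qquad|g(z)-1|\ge\tfrac12.$$
Thus $g$ can be iterated and $|g(z)|\le\sqrt{1+|z|}$. It follows that $|g^j(z)|\le\max\{2,\sqrt{1+|z|}\}$ for all $j\ge1$, and that $|g^n(z)|\le2$ for some $n\ge1$. For this $n$ we have $\frac14\le|g^{n+1}(z)|^{q+1}\le3$, whence $g^{n+1}(z)\in D(i,1)$. On this disc $g$ is smooth, fixes $i$, and has derivative $O(1/q)$. Therefore $g^n(z)\to i$.

By \eqref{poinc}, the vector $\xi=A^n\Psi_0^{-1}(g^n(z))$ does not depend on $n$ for large $n$, and $\Psi(A^{-j}\xi)=g^j(z)$ for all $j\ge0$. Finally, the range of $\Psi$ is $P$-invariant, so it also contains $1=P(0)$.
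\end{proof}

\subsection*{Proof that the preimages of $Z$ are dense}
Let $\Lambda(z)=1+\big|\log|z|\big|$. The measure
$$d\nu=\frac{dx\,dy}{|z|^2\Lambda(z)^{3/2}}$$
is finite. By \eqref{jac}, the Jacobian of $P$ with respect to $\nu$ is
\begin{equation}\label{gamma}
\gamma(z)=q(q+1)\frac{|w-1|^2\,\Lambda(z)^{3/2}}{|w|^2\,\Lambda(w)^{3/2}},\qquad w=P(z),
\end{equation}
whenever $z,w\notin Z$. It is small only when $w$ is very close to $1$. The next lemma says that this loss is recovered while the orbit stays near $i$.

\begin{lemma}\label{gain}
There is $K\ge5$ such that the following holds for all large $q$. Let
$$D_1=D(1,5/q),\qquad D_i=D(i,K/q),\qquad Y=\C\setminus(D_1\cup D_i),$$
and let $z_j=P^j(z_0)$, $j\ge0$, be an orbit that does not meet $Z$.
\begin{itemize}
\item[(a)] If $z_0\notin Y$, then $\gamma(z_0)\ge2$.
\item[(b)] If $z_0\in Y$ and $n\ge1$ is the first index with $z_n\in Y$, then $\gamma(z_0)\cdots\gamma(z_{n-1})\ge2$.
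\end{itemize}
\end{lemma}

\begin{proof}
In this proof $c$, $c_0$, $C$ and $\eta$ are positive constants independent of $K$ and $q$, and $c$, $C$ may change from line to line. We choose $K$ first and $q$ afterwards. Throughout, $w=P(z)$ and $z,w\notin Z$.

If $|w|\ge2$, then $|w|\le1+2|z|^{q+1}$ gives $\Lambda(w)\le(q+3)\Lambda(z)$, and hence $\gamma(z)\ge\frac14q^2(q+3)^{-3/2}\ge2$. On the other hand, $|w|^2\Lambda(w)^{3/2}$ is an increasing function of $|w|$ and is less than $9$ at $|w|=2$. So
\begin{equation}\label{e1}
\gamma(z)\ge\tfrac19q^2|w-1|^2\qquad\text{if }|w|\le2.
\end{equation}
Combining the two cases,
\begin{equation}\label{e2}
\gamma(z)\ge2\qquad\text{if }w\notin D_1.
\end{equation}

If $z\in D_1\cup D_i$, then $|w-1|=\sqrt2\,|\ell(z)|\,|z|^q$ lies between $e^{-K}$ and $2e^K$. Hence
\begin{equation}\label{e3}
w\notin D_1\quad\text{and}\quad\gamma(z)\ge c_Kq^2\qquad\text{if }z\in D_1\cup D_i,
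\end{equation}
where $c_K>0$ depends only on $K$. This proves (a). On $D_1$ the same estimate holds with $5$ in place of $K$, and the derivative of $P$ is bounded by $Cq$. So
\begin{equation}\label{e4}
\gamma(z)\ge cq^2\quad\text{and}\quad\|w-i\|\le Cq|z-1|\qquad\text{if }z\in D_1.
\end{equation}

Next put $r=\|z-i\|$ and $r'=\|w-i\|$. The second derivatives of $P$ are bounded by $Cq^2$ on $D(i,2/q)$, so $|r'/(\mu r)-1|\le Cqr$ when $0<r<1/q$. Also, \eqref{gamma} gives $\gamma(z)\ge\mu^2(1-Cr')$ when $r'$ is small. Thus, for a small $\eta<1$,
\begin{equation}\label{e5}
2r\le\frac{qr}2\le r'\le4\eta\quad\text{and}\quad\gamma(z)\ge e^{-Cr'}\Big(\frac{r'}{r}\Big)^2\qquad\text{if }0<r\le\frac\eta q.
\end{equation}

We now prove (b). By \eqref{e3}, none of $z_2,\dots,z_n$ lies in $D_1$. If $z_1\notin D_1$ as well, we conclude by \eqref{e2}. So suppose that $z_1\in D_1$. Then $n\ge2$ and $z_2,\dots,z_{n-1}\in D_i$. The numbers $r_j=\|z_j-i\|$, $2\le j\le n$, are positive, and $r_n\ge K/(2q)>\eta/q$. Let $p\in[2,n]$ be the first index with $r_p>\eta/q$.

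By \eqref{e1} and \eqref{e4}, $\gamma(z_0)\gamma(z_1)\ge cq^2r_2^2$. If $p\ge3$, we apply \eqref{e5} to $z_2,\dots,z_{p-1}$, noting that $r_3+\dots+r_p\le8\eta$. In all cases we obtain
$$\gamma(z_0)\cdots\gamma(z_{p-1})\ge c_0\,q^2r_p^2.$$
If $p=n$, this is at least $c_0K^2/4$, and we fix $K$ so that $c_0K^2/4\ge2$. If $p<n$, then \eqref{e3} gives $\gamma(z_0)\cdots\gamma(z_p)\ge c_0\eta^2c_Kq^2$, which exceeds $2$ for large $q$. Any remaining factors are at least $2$ by \eqref{e2}.
\end{proof}

The integer $q$ is now fixed, and later constants may depend on it.

\begin{proposition}\label{dense}
The set $\bigcup_{n\ge0}P^{-n}(Z)$ is dense in the plane.
\end{proposition}

\begin{proof}
Let $\Omega$ be the interior of its complement, and suppose that $\Omega\ne\emptyset$. Since $P$ is open outside $Z$, we have $P(\Omega)\subseteq\Omega$. By Lemma \ref{onto} there is $\xi$ with $\Psi(\xi)\in Z$. The points $\Psi(A^{-n}\xi)\in P^{-n}(Z)$ tend to $i$, so $i\notin\Omega$. Hence $1\notin\Omega$. We proceed in three steps.

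\emph{Step 1: no closed curve in $\Omega$ winds around $1$.} Suppose that $\Gamma$ is such a curve. Then $1$ belongs to a bounded component $G$ of $\C\setminus\Gamma$. We claim that no function $\ell\circ P^n$ vanishes on $\overline G$. If this holds for all indices less than $n$, then $P^n$ is a local diffeomorphism on $G$. So $\ell\circ P^n$ has no critical point in $G$, and its extreme values on $\overline G$ are attained on $\Gamma$. It has constant sign on $\Gamma$, because $\Gamma\subseteq\Omega$ is connected. This proves the claim by induction. Hence $1\in G\subseteq\Omega$, which is false.

\emph{Step 2: $P$ is injective on a nonempty invariant open set $\Omega'\subseteq\Omega$.} A component $W$ of $\Omega$ lies in one of the half-planes bounded by $Z$. Let $\phi$ be a continuous argument on that half-plane. Suppose that $z,z'\in W$ have the same image, and join them by a path in $W$. The image of the path is a closed curve in $\Omega$ whose index about $1$ is $q(\phi(z')-\phi(z))/2\pi$. By Step 1, $\phi(z)=\phi(z')$. Since $P$ is injective on each ray of the half-plane, $z=z'$.

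Let $W_n$ be the component of $\Omega$ that contains $P^n(W)$. Either the $W_n$ are pairwise distinct, or the sequence $(W_n)$ is eventually periodic. In the second case, discard its first terms so that it becomes periodic. In both cases $P$ sends different components of $\Omega'=\bigcup_nW_n$ into different components of $\Omega'$, and it is injective on each of them.

\emph{Step 3: the contradiction.} Let $E$ be the set of points of $\Omega'$ whose orbit does not meet $Y$. Then $P(E)\subseteq E$, so injectivity and Lemma \ref{gain}(a) give $\nu(E)\ge\nu(P(E))\ge2\nu(E)$. Thus $E$ is a null set, and so are its preimages in $\Omega'$. Almost every point of $\Omega'$ therefore visits $Y'=Y\cap\Omega'$ infinitely often. In particular $\nu(Y')>0$.

The first return map $R$ to $Y'$ is defined almost everywhere on $Y'$, and it is injective because $P$ is injective on $\Omega'$. By Lemma \ref{gain}(b),
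$$\nu(Y')\ge\nu(R(Y'))\ge2\nu(Y').$$
This is impossible, since $0<\nu(Y')<\infty$.
\end{proof}

\subsection*{Orbits with prescribed visits}
We now work in the domain of $\Psi$, where angles and orthogonality refer to $\|\cdot\|$. Let $u=\ell\circ\Psi$. We call $\zeta\in\R^2$ a \emph{gate} if
$$u(\zeta)=0,\qquad\Psi(\zeta)\ne0,\qquad Du(\zeta)\zeta\ne0.$$

\begin{lemma}\label{gates}
For every nonempty open set $W\subseteq\R^2$ there is $k\ge0$ such that $A^k(W)$ contains a gate.
\end{lemma}

\begin{proof}
The function $\det D\Psi$ is analytic and not identically zero, so we may assume that $\Psi$ is a local diffeomorphism on $W$. By Proposition \ref{dense}, there is a least $k$ such that $P^k(\Psi(W))$ meets $Z$. Then $\Psi\circ A^k=P^k\circ\Psi$ is a local diffeomorphism on $W$. Hence $\{u=0\}\cap A^k(W)$ contains a smooth arc on which $\Psi\ne0$ and $Du\ne0$.

If $Du(\zeta)\zeta$ vanished along the whole arc, the arc would be a segment of a line through the origin. By analyticity $u$ would vanish on this line, whereas $u(0)=1$.
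\end{proof}

If $\zeta$ is a gate, then $P(\Psi(\zeta))=1$ and $P^2(\Psi(\zeta))=i$. So near $\zeta$ we can define
$$\Theta=\Psi_0^{-1}\circ P^2\circ\Psi,$$
and there we have
\begin{equation}\label{trans}
P^{n+2}\circ\Psi=\Psi\circ A^n\circ\Theta\qquad(n\ge0).
\end{equation}
For small $w$ write $\Psi_0^{-1}(P(1+w))=M(w)w$, where $M$ is a continuous function with values in the real $2\times2$ matrices and $M(0)=DP(1)$ is invertible. Substituting $w=(i-1)u(\xi)\Psi(\xi)^q$ gives
\begin{equation}\label{factor}
\Theta(\xi)=u(\xi)\,v(\xi),\qquad v(\xi)=M(w)\big((i-1)\Psi(\xi)^q\big).
\end{equation}
The vector $v(\xi)$ is continuous and nonzero near $\zeta$. Put $v_0=DP(1)(i-1)$. Since $z^q$ is real on $Z$,
\begin{equation}\label{dir}
v(\xi)\in\R v_0\qquad\text{whenever }u(\xi)=0.
\end{equation}
The scalar $u(\xi)$ in \eqref{factor} plays the role of the adjustable factor of \cite{CarMur18}. However large $\Psi(\xi)^q$ and $A^n$ are, a suitable value of it gives $A^n\Theta(\xi)$ the length that we want.

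Let $\zeta^\perp$ be orthogonal to $\zeta$ and of the same norm. Given $\alpha,\beta\in(0,1)$, define affine coordinates $(a,b)$ on the plane by $\xi=(1+\alpha a)\zeta+\beta b\,\zeta^\perp$. The rectangle $B=\{|a|\le1,\ |b|\le1\}$ will be called a \emph{box} at $\zeta$ if
\begin{itemize}
\item $u$ is positive on one of the sides $a=\pm1$ and negative on the other, and
\item on $B$, formula \eqref{factor} is valid, $v\ne0$, and $v$ makes an angle less than $\pi/8$ with the line $\R v_0$.
\end{itemize}
Every neighbourhood of a gate contains a box: take $\alpha$ small, and then $\beta$ small.

Let $B$ and $B'$ be boxes, the data of $B'$ being marked with primes. We say that $n\ge1$ is \emph{admissible} from $B$ to $B'$ if the map $F=A^n\circ\Theta:B\to\R^2$ satisfies the following.
\begin{itemize}
\item[(A1)] $a'\circ F>1$ on one of the sides $a=\pm1$ of $B$, and $a'\circ F<-1$ on the other.
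\item[(A2)] If $\xi\in B$ and $|a'(F(\xi))|\le1$, then $|b'(F(\xi))|\le1$.
\end{itemize}

\begin{lemma}\label{adm}
For any boxes $B$ and $B'$, every infinite arithmetic progression in $\N$ contains arbitrarily large integers that are admissible from $B$ to $B'$.
\end{lemma}

\begin{proof}
Take $0<\epsilon<\pi/8$ with $2\tan2\epsilon\le\beta'$. Since $\theta/\pi$ is irrational, the progression contains infinitely many $n$ for which $A^nv_0$ makes an angle less than $\epsilon$ with the line $\R\zeta'$. We show that all large such $n$ are admissible.

Let $\kappa_n(\xi)$ be the coefficient of $\zeta'$ when $A^nv(\xi)$ is written in the basis $\zeta',\zeta'^\perp$. For $\xi\in B$, the vector $A^nv(\xi)$ makes an angle less than $\pi/4$ with $\R\zeta'$. So $\kappa_n$ has constant sign on $B$, and $|\kappa_n|\ge c\mu^n$ with $c>0$ independent of $n$. By \eqref{factor},
$$1+\alpha'a'(F(\xi))=u(\xi)\,\kappa_n(\xi).$$
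This gives (A1) for large $n$.

If $|a'(F(\xi))|\le1$, the same identity gives $|u(\xi)|\le2/(c\mu^n)$. By \eqref{dir} and the compactness of $B$, for large $n$ this forces $v(\xi)$ to make an angle less than $\epsilon$ with $\R v_0$. Then $F(\xi)$ makes an angle less than $2\epsilon$ with $\R\zeta'$, and $\beta'|b'(F(\xi))|\le2\tan2\epsilon\le\beta'$. This is (A2).
\end{proof}

\begin{lemma}\label{cycle}
Let $B_j$, $j\in\mathbb Z/p\mathbb Z$, be boxes, and let $n_j$ be admissible from $B_j$ to $B_{j+1}$. Then there are $\xi_j\in B_j$ with $A^{n_j}\Theta(\xi_j)=\xi_{j+1}$ for all $j$. In particular the points $\Psi(\xi_j)$ lie on a periodic orbit of $P$, and $P^{n_j+2}(\Psi(\xi_j))=\Psi(\xi_{j+1})$.
\end{lemma}

\begin{proof}
We use the Poincar\'e--Miranda theorem \cite{Kul97}: $m$ continuous functions on $[-1,1]^m$ have a common zero if, for each $k$, the $k$-th function is nonnegative on one of the faces $x_k=\pm1$ and nonpositive on the other.

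Let $(f_j,h_j)$ be the expression of $A^{n_j}\circ\Theta$ in the coordinates of $B_j$ and $B_{j+1}$, and let $\chi(s)=\max\{-1,\min\{s,1\}\}$. On $[-1,1]^{2p}$ consider the functions
$$f_j(a_j,b_j)-a_{j+1}\qquad\text{and}\qquad b_{j+1}-\chi(h_j(a_j,b_j)).$$
By (A1), the first has opposite signs on the faces $a_j=\pm1$. The second is nonnegative on $b_{j+1}=1$ and nonpositive on $b_{j+1}=-1$. So there is a common zero. At that point $|f_j|\le1$, hence $\chi(h_j)=h_j$ by (A2). This gives the $\xi_j$, and the last assertion follows from \eqref{trans}.
\end{proof}

We collect what we have obtained in a variant of Bowen's specification property \cite{Bow71}. A continuous map $F$ of $\R^N$ has \emph{property} (S) if to each nonempty open set $V$ one can assign an integer $\tau(V)\ge1$ so that the following holds. Whenever $V_1,\dots,V_p$ are nonempty open sets and $0\le k_1<\dots<k_p$ satisfy
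$$k_{j+1}-k_j\ge\tau(V_j)+\tau(V_{j+1})\qquad(1\le j<p),$$
there is a periodic point $x$ with $F^{k_j}(x)\in V_j$ for all $j$.

\begin{proposition}\label{spec}
The polynomial $P$ has property \textup{(S)}.
\end{proposition}

\begin{proof}
We regard an integer $n$ admissible from $B$ to $B'$ as an edge $B\to B'$ of length $n+2$. Fix a box $B_0$. By Lemma \ref{adm} there are two edges $B_0\to B_0$ with coprime lengths. Concatenating them, we get loops at $B_0$ of every length greater than some integer $L$.

Let $V$ be nonempty and open. The set $W=\Psi^{-1}(V)$ is nonempty by Lemma \ref{onto}. By Lemma \ref{gates} there are $k\ge0$ and a box $B_V\subseteq A^k(W)$. Fix an edge $B_0\to B_V$ with $n\ge k$, and an edge $B_V\to B_0$. Call their concatenation the excursion to $V$, and let $\tau(V)$ be its length plus $L$. If $\xi\in B_0$ and $A^n\Theta(\xi)\in B_V$, then by \eqref{trans}
$$P^{n-k+2}(\Psi(\xi))\in\Psi(A^{-k}(B_V))\subseteq V.$$
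So an orbit that follows the excursion visits $V$ a fixed number of steps after its start.

Given $V_j$ and $k_j$ as in (S), schedule the excursion to $V_j$ so that its visit takes place at time $k_j$. The gaps between consecutive excursions are longer than $L$, so they can be filled with loops at $B_0$. This produces a closed chain of edges, and Lemma \ref{cycle} gives a periodic orbit that follows it. A suitable point of this orbit visits each $V_j$ at time $k_j$.
\end{proof}

The rest of the proof of Theorem \ref{main} uses only (S). It applies without change to any continuous map of $\R^N$ with this property.

\subsection*{Proof that $P$ is mixing}
Let $U$ and $V$ be nonempty open sets and let $n\ge\tau(U)+\tau(V)$. Property (S), with the times $0$ and $n$, gives $z\in U$ such that $P^n(z)\in V$.

\subsection*{Proof that $P$ is chaotic}
Being mixing, $P$ is hypercyclic by Birkhoff's Transitivity Theorem. The case $p=1$ of (S) shows that every nonempty open set contains a periodic point.

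\subsection*{Proof that $P$ is frequently hypercyclic}
As in \cite{CarMur18}, the visiting times are provided by \cite[Lemma 2.5]{BonGro07}.

\begin{lemma}
There are pairwise disjoint sets $E_{l,m}\subseteq\N$, $l,m\ge1$, of positive lower density, such that $k\ge m$ for all $k\in E_{l,m}$, and $|k-k'|\ge m+m'$ for all distinct $k\in E_{l,m}$ and $k'\in E_{l',m'}$.
\end{lemma}

Let $V_0$ be the open unit ball, and let $(V_l)_{l\ge1}$ enumerate the open balls with rational centre and radius. Put $m_l=\tau(V_l)+\tau(V_0)$. By (S), for each $p$ there is $z_p\in V_0$ such that $P^k(z_p)\in V_l$ whenever $k\le p$ and $k\in E_{l,m_l}$. Let $z$ be the limit of a subsequence of $(z_p)$. Then $P^k(z)\in\overline{V_l}$ for every $l$ and every $k\in E_{l,m_l}$. Each nonempty open set contains some $\overline{V_l}$, so $z$ is a frequently hypercyclic point. This completes the proof of Theorem \ref{main}.

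\section{Hypercyclic polynomials on $\R^N$}

Products of copies of $P$ take care of the even dimensions. The line has no hypercyclic polynomial, so odd dimensions need one more example.

\begin{theorem}\label{all}
For every $N\ge2$ there is a mixing, chaotic and frequently hypercyclic polynomial on $\R^N$. On $\R^3=\C\times\R$ one may take
$$Q(z,t)=\Big(P(z),\ \frac t2+\re z\Big).$$
\end{theorem}

Define continuous maps $T:\R^2\to\R$ and $\Phi:\R^3\to\R^3$ by
$$T(\xi)=\sum_{j\ge1}2^{1-j}\re\Psi(A^{-j}\xi),\qquad\Phi(\xi,d)=(\Psi(\xi),\,T(\xi)+d).$$
Then $\Phi$ is onto by Lemma \ref{onto}, and
\begin{equation}\label{Phi}
Q(\Phi(\xi,d))=\Phi(A\xi,d/2).
\end{equation}

\begin{lemma}\label{surface}
The set $\Sigma=\Phi(\R^2\times\{0\})$ is dense in $\R^3$.
\end{lemma}

\begin{proof}
It suffices to show that $\Phi(\xi,d)\in\overline\Sigma$ when $\xi\ne0$ and $d\ne0$. We use a very remote point to load the last coordinate, and adjust the value of $\ell$ at that point so that the first coordinate returns at once.

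Since $\theta/\pi$ is irrational, there are $c>0$ and an infinite set of integers $n$ along which $c\mu^{-n}A^n(i-1)\to\xi$. For these $n$ put
$$s_n=2^nd\,(1-i),\qquad z_n=s_n+(1+c\mu^{-n})\,s_n^{-q}.$$
As $s_n\in Z$, the number $s_n^{-q}$ is real. Hence
$$\ell(z_n)z_n^q=(1+c\mu^{-n})(z_n/s_n)^q=1+c\mu^{-n}+O(2^{-(q+1)n}).$$
Because $\mu<2^{q+1}$, we get $P(z_n)=i+c\mu^{-n}(i-1)+o(\mu^{-n})$. So the vectors $\xi_n=\Psi_0^{-1}(P(z_n))$ satisfy $\xi_n\to0$ and $A^n\xi_n\to\xi$.

By Lemma \ref{onto} there are $t_n=O(2^{n/2})$ with $(z_n,t_n)\in\Sigma$. Then $Q(z_n,t_n)=\Phi(\xi_n,d_n)$ with $2^{-n}d_n\to d$. By \eqref{Phi}, the set $\Sigma$ is $Q$-invariant and
$$Q^{n+1}(z_n,t_n)=\Phi(A^n\xi_n,2^{-n}d_n)\to\Phi(\xi,d).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Property (S) passes to finite products. Indeed, a nonempty open set contains a product of nonempty open sets, and we assign to it the largest of the corresponding integers $\tau$. Every $N\ge2$ is a sum of twos and threes, so it is enough to prove that $Q$ has property (S).

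For each box $B$ there is, by compactness, a constant $C_B$ such that for $\xi\in B$ and $d\in\R$,
$$Q^2(\Phi(\xi,d))=\Phi(\Theta(\xi),d')\qquad\text{with }|d'|\le|d|+C_B.$$
We will only use edges $B\to B'$ whose integer $n$ satisfies $2^n\ge1+C_B$. Lemma \ref{adm} allows this restriction.

Consider a closed chain of such edges, of total length $m$, and the points $\xi_j$ given by Lemma \ref{cycle}. The map $Q^m$ is a contraction of the line $\{\Psi(\xi_1)\}\times\R$, so it has a fixed point there. The orbit of this point passes through points $\Phi(\xi_j,d_j)$, and by \eqref{Phi}
$$|d_{j+1}|\le2^{-n_j}(|d_j|+C_{B_j})\qquad\text{for all }j\in\mathbb Z/p\mathbb Z.$$
Applying this where $|d_{j+1}|$ is largest, we find that $|d_j|\le1$ for all $j$.

Now let $V\subseteq\R^3$ be nonempty and open. By Lemma \ref{surface} there are $\epsilon>0$ and a nonempty open set $W\subseteq\R^2$ with $\Phi(W\times[-\epsilon,\epsilon])\subseteq V$. Choose $k$ and $B_V\subseteq A^k(W)$ as in the proof of Proposition \ref{spec}. Choose the edge $B_0\to B_V$ so that $n\ge k$ and $2^{k-n}(1+C_{B_0})\le\epsilon$. Whenever the $j$-th edge of the chain is this one,
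$$Q^{n-k+2}(\Phi(\xi_j,d_j))\in\Phi(W\times[-\epsilon,\epsilon])\subseteq V.$$
Scheduling the excursions as in the proof of Proposition \ref{spec} gives (S) for $Q$.
\end{proof}

\section{Examples of non-hypercyclic polynomials on $\R^N$}

We close with some elementary obstructions. They are essentially folklore, and we record them to show that the dimension in Theorem \ref{all} is optimal and that the main features of $P$ are needed.

\begin{proposition}\label{no}
A polynomial $F$ on $\R^N$ is not hypercyclic in any of the following cases.
\begin{itemize}
\item[(i)] $F$ has degree at least two and its top degree homogeneous part vanishes only at the origin.
\item[(ii)] $N=1$.
\item[(iii)] $N=2$ and $F$ has a polynomial inverse.
\end{itemize}
\end{proposition}

\begin{proof}
If $F$ is hypercyclic, every nonempty open set $U$ with $F(U)\subseteq U$ is dense. In case (i) this fails for the exterior of a large ball.

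For (ii), only affine maps remain. The square of an affine map of the line is nondecreasing. So each orbit is the union of two monotone sequences, and it cannot be dense.

For (iii) we use the classification of Friedland and Milnor \cite{FriMil89}. Up to polynomial conjugacy, $F$ is affine, or has the form $(x,y)\mapsto(ax+p(y),by+c)$, or is a composition of maps $(x,y)\mapsto(y,p(y)-\delta x)$ with $\deg p\ge2$. An affine map with a fixed point is conjugate to a linear one, so it is not hypercyclic. An affine map without fixed points has $1$ as an eigenvalue, so it has an affine map of the line as a factor. The same is true of the maps of the second kind, and (ii) excludes both. Maps of the third kind send $\{|y|>\max(|x|,r)\}$ into itself for large $r$.
\end{proof}

Thus hypercyclicity is lost if the factor $\ell$ is removed from $P$, by Proposition \ref{no}(i). It is also lost if the constant term is removed, since what is left is homogeneous \cite{Ber98}. We have not computed how large $q$ must be in Theorem \ref{main}, and we do not know the least degree of a hypercyclic polynomial on the plane.

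\begin{thebibliography}{99}

\bibitem{Arn88}
V.~I. Arnold.
\newblock {\em Geometrical methods in the theory of ordinary differential equations}.
\newblock Second edition, Springer, New York, 1988.

\bibitem{BamKiwRiv}
R.~Bam\'on, J.~Kiwi, and J.~Rivera-Letelier.
\newblock Wild Lorenz like attractors.
\newblock arXiv:math/0508045.

\bibitem{BayGri06}
F.~Bayart and S.~Grivaux.
\newblock Frequently hypercyclic operators.
\newblock {\em Trans. Amer. Math. Soc.}, 358(11):5083--5117, 2006.

\bibitem{Ber98}
N.~C. Bernardes.
\newblock On orbits of polynomial maps in Banach spaces.
\newblock {\em Quaest. Math.}, 21(3-4):311--318, 1998.

\bibitem{BerPer13}
N.~C. Bernardes and A.~Peris.
\newblock On the existence of polynomials with chaotic behaviour.
\newblock {\em J. Funct. Spaces Appl.}, 2013.

\bibitem{Bes37}
A.~S. Besicovitch.
\newblock A problem on topological transformation of the plane.
\newblock {\em Fund. Math.}, 28:61--65, 1937.

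\bibitem{BonGro07}
A.~Bonilla and K.-G. Grosse-Erdmann.
\newblock Frequently hypercyclic operators and vectors.
\newblock {\em Ergodic Theory Dynam. Systems}, 27(2):383--404, 2007.

\bibitem{Bow71}
R.~Bowen.
\newblock Periodic points and measures for Axiom A diffeomorphisms.
\newblock {\em Trans. Amer. Math. Soc.}, 154:377--397, 1971.

\bibitem{CarMur18}
R.~Cardeccia and S.~Muro.
\newblock Hypercyclic homogeneous polynomials on $H(\mathbb C)$.
\newblock {\em J. Approx. Theory}, 226:60--72, 2018.

\bibitem{CarMurOrb}
R.~Cardeccia and S.~Muro.
\newblock Orbits of homogeneous polynomials on Banach spaces.
\newblock arXiv:1806.11543.

\bibitem{DinDujSib05}
T.-C. Dinh, R.~Dujardin, and N.~Sibony.
\newblock On the dynamics near infinity of some polynomial mappings in $\mathbb C^2$.
\newblock {\em Math. Ann.}, 333:703--739, 2005.

\bibitem{FriMil89}
S.~Friedland and J.~Milnor.
\newblock Dynamical properties of plane polynomial automorphisms.
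\newblock {\em Ergodic Theory Dynam. Systems}, 9:67--99, 1989.

\bibitem{GroPer11}
K.-G. Grosse-Erdmann and A.~Peris~Manguillot.
\newblock {\em Linear chaos}.
\newblock Universitext, Springer, 2011.

\bibitem{KimPerSon12}
S.~G. Kim, A.~Peris, and H.~G. Song.
\newblock Numerically hypercyclic polynomials.
\newblock {\em Arch. Math.}, 99(5):443--452, 2012.

\bibitem{Kul97}
W.~Kulpa.
\newblock The Poincar\'e--Miranda theorem.
\newblock {\em Amer. Math. Monthly}, 104:545--550, 1997.

\bibitem{MarPer09}
F.~Mart\'{\i}nez-Gim\'enez and A.~Peris.
\newblock Existence of hypercyclic polynomials on complex Fr\'echet spaces.
\newblock {\em Topology Appl.}, 156(18):3007--3010, 2009.

\bibitem{Mis81}
M.~Misiurewicz.
\newblock On iterates of $e^z$.
\newblock {\em Ergodic Theory Dynam. Systems}, 1:103--106, 1981.

\bibitem{Oxt37}
J.~C. Oxtoby.
\newblock Note on transitive transformations.
\newblock {\em Proc. Nat. Acad. Sci. U.S.A.}, 23:443--446, 1937.

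\bibitem{Rol69}
S.~Rolewicz.
\newblock On orbits of elements.
\newblock {\em Studia Math.}, 32:17--22, 1969.

\bibitem{ZglGid04}
P.~Zgliczy\'nski and M.~Gidea.
\newblock Covering relations for multidimensional dynamical systems.
\newblock {\em J. Differential Equations}, 202:32--58, 2004.

\end{thebibliography}
\end{document}
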